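# Optimal-transport model risk with any number of baselines: duality without regularity or moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet and Murthy proved strong duality, dual attainment and complementary slackness for the worst-case expectation over one optimal transport ball in a Polish space. We extend their theorem to any finite number of baselines on arbitrary measurable spaces, with no semicontinuity, compactness, growth or moment assumption. The obvious dual, with integrable potentials, can have a gap, even for a linear loss and two norms on $\mathbb R^2$. We give the dual that is always exact and determine exactly when the obvious one is. The main step also extends the Beiglböck–Schachermayer duality theorem from two marginals to any finite number.

## 1. Previous results and what is new

Let $T_c(\mu,\nu)$ be the optimal transport cost. Blanchet and Murthy [BM, Theorem 1] proved that, for $\delta>0$,
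$$\sup\Big\{\int f\,d\nu:\ T_c(\mu,\nu)\le\delta\Big\}=\min\Big\{\lambda\delta+\int\varphi\,d\mu:\ \lambda\ge0,\ \varphi(x)+\lambda c(x,y)\ge f(y)\Big\},\tag{1}$$
and characterised optimal pairs by complementary slackness. Their space is Polish, and $f\in L^1(\mu)$ is upper semicontinuous. Their cost is finite, lower semicontinuous and vanishes exactly on the diagonal. See also [GK]. The strongest related results I know are the following.

* **One ball.** Zhang, Yang and Gao [ZYG] allow measurable $f$ and $c$. They show that the pointwise dual formula holds for all radii if and only if an *interchangeability principle* holds. The principle holds on Suslin spaces.
* **Several balls.** Rychener, Esteban-Pérez, Morales and Kuhn [REMK] treat $K$ balls with finitely supported centres in $\mathbb R^d$. Şen, Selvi, Pauphilet and Kuhn [SSPK] prove a different duality for intersections of closed convex ambiguity sets. They assume a compact domain and an upper semicontinuous loss, and remark that growth conditions can replace compactness. Fan, Park and Xu [FPX] put a ball around each marginal; their general dual still contains a supremum over couplings.
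* **Transport duality for measurable costs.** Kellerer [Ke] allows $K$ marginals and Borel costs bounded by a sum of integrable functions. Beiglböck and Schachermayer [BS] allow any nonnegative Borel cost that is finite almost everywhere, for two marginals. Beiglböck, Léonard and Schachermayer [BLS] prove a relaxed duality, and remark that they do not know how to deduce [BS] from it directly.

Chen and Roth [CR] treat one baseline with conditional moment constraints, which we do not consider.

To my knowledge, the following results of this paper are new.

1. Strong duality with dual attainment holds for any finite number of baselines (Theorem 1). For balls with finite measurable costs, the only hypothesis is strict feasibility.
2. The spaces may be arbitrary, with the dual constraint imposed outside a polar set. For one ball this gives duality without the interchangeability principle, which can fail (Example 3). On Polish spaces the constraint can be imposed everywhere, and $K=1$ recovers all of [BM, Theorem 1].
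3. There is an exact criterion for integrable potentials to suffice (Theorem 1(d)). They always suffice for Wasserstein balls of any orders over a common metric (Corollary 8). They can fail for two different norms (Example 1).
4. The theorem of [BS] holds for any finite number of marginals (Theorem 2). Proposition 5 supplies the direct deduction missing in [BLS].

The separation argument in $L^1$ follows [BLS]. Non-integrable potentials and their construction by a Komlós-type argument follow [BS]. The Lagrange multiplier step is standard, as in [ZYG]. The new ingredients are Lemma 4 and its localisation in Proposition 5.

## 2. The main theorem

We use a setting that contains intersections of balls as a special case (Section 5).

Let $(X_k,\mu_k)$, $k=1,\dots,K$, be probability spaces, and put $X=\prod_kX_k$ and $\mu=\bigotimes_k\mu_k$. Let $\Omega$ be a measurable space with measurable maps
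$$\xi=(\xi_1,\dots,\xi_K):\Omega\to X,\qquad f:\Omega\to\mathbb R,\qquad c=(c_1,\dots,c_m):\Omega\to[0,\infty)^m .$$
Fix $\delta\in\mathbb R^m$; the case $m=0$ is allowed. Write $|c|=\sum_jc_j$ and $w=1+f^-+|c|$.

For a finite measure $\sigma$ on $\Omega$, the *marginal* $\sigma_k$ is its image under $\xi_k$. Let $\Pi$ be the set of $\pi$ with $\pi_k=\mu_k$ for all $k$. A *plan* is a $\pi\in\Pi$ with $\int w\,d\pi<\infty$. A plan is *feasible* if $\int c\,d\pi\le\delta$ coordinatewise. The primal value is
$$I=\sup\Big\{\int f\,d\pi:\ \pi\text{ feasible}\Big\}.$$

We make two assumptions.

* **(H1)** Some plan $\pi^\circ$ satisfies $\int c_j\,d\pi^\circ<\delta_j$ for all $j$.
* **(H2)** There is a measurable $\kappa:X\to\Omega$ with $\xi(\kappa(x))=x$ for all $x$ in a measurable set $X'$ with $\mu(X')=1$.

Both are automatic in the settings of [BM] and [ZYG].

A measurable set $N\subset\Omega$ is *polar* if $\sigma(N)=0$ for every finite measure $\sigma$ with $\sigma_k\ll\mu_k$ for all $k$. *Quasi-surely* (q.s.) means outside a polar set. Countable unions of polar sets are polar, and so is $\xi_k^{-1}(N_k)$ when $\mu_k(N_k)=0$.

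A *potential* is a family $\varphi=(\varphi_k)$ of measurable functions $\varphi_k:X_k\to\mathbb R$. Put $\oplus\varphi=\sum_k\varphi_k\circ\xi_k$. If each $\varphi_k$ is integrable, put $\langle\varphi\rangle=\sum_k\int\varphi_k\,d\mu_k$. Let $\mathcal D$ be the set of pairs $(\lambda,\varphi)$, with $\lambda\in[0,\infty)^m$, such that
$$s:=\oplus\varphi+\lambda\cdot c-f\ \ge\ 0\quad\text{q.s.}$$
The direct analogue of the right side of (1) is
$$J=J(f)=\inf\{\lambda\cdot\delta+\langle\varphi\rangle:\ (\lambda,\varphi)\in\mathcal D,\ \varphi\text{ integrable}\}.$$

For a general potential, define its *price*
$$p(\varphi)=\inf\ \liminf_n\langle\psi^n\rangle .$$
The infimum runs over sequences of bounded potentials such that $\psi^n_k\to\varphi_k$ $\mu_k$-a.e. and $\oplus\psi^n\ge-Cw$ q.s., for some constant $C$ independent of $n$.

Lemma 7 shows that, for $(\lambda,\varphi)\in\mathcal D$, the price equals $\langle\varphi\rangle$ if $\varphi$ is integrable. If $K\le2$, it is always the principal value $\lim_n\langle[\varphi]_n\rangle$, where $[\cdot]_n$ truncates each function to $[-n,n]$.

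Finally, put
$$V(\lambda)=\sup_{\pi\text{ plan}}\int(f-\lambda\cdot c)\,d\pi,\qquad L(\lambda)=\lambda\cdot\delta+V(\lambda),$$
$$\Lambda=\{\lambda:\ (\lambda,a)\in\mathcal D\text{ for some integrable potential }a\}.$$
Infima and minima over the empty set are $+\infty$.

**Theorem 1.** *Assume (H1) and (H2).*

**(a) Duality and attainment.** *We have*
$$I=\inf\{\lambda\cdot\delta+p(\varphi):\ (\lambda,\varphi)\in\mathcal D\},$$
*and the infimum is attained if $I<\infty$.*

**(b) Complementary slackness.** *Let $I<\infty$, let $\pi$ be feasible, and let $(\lambda,\varphi)\in\mathcal D$. If both are optimal, then*
$$s=0\quad\pi\text{-a.s.},\qquad\lambda\cdot\Big(\delta-\int c\,d\pi\Big)=0.\tag{2}$$
*The converse holds if $K\le2$ or $\varphi$ is integrable.*

**(c) Integrable optimisers.** *Suppose $I<\infty$ and $\xi_1,\dots,\xi_K$ are independent under some plan, which is automatic if $K=1$. Then every minimiser in (a) has an integrable potential. Hence $I=J$, and $J$ is attained.*

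**(d) The exact gap.** *We have*
$$I=\min_{\lambda\ge0}L(\lambda),\qquad J=\min_{\lambda\in\overline\Lambda}L(\lambda).$$
*So, for $I<\infty$, we have $I=J$ if and only if some global minimiser of $L$ lies in $\overline\Lambda$. In particular, $I=J$ if $f$ is bounded above. For every $f$, $I=\lim_nJ(f\wedge n)$.*

**(e) Pointwise constraints.** *Let $\Omega$ and all $X_k$ be standard Borel. Then (H2) is equivalent to $\mu(\xi(\Omega))=1$. For each $(\lambda,\varphi)\in\mathcal D$, setting each $\varphi_k$ to $+\infty$ on a suitable $\mu_k$-null set makes $s\ge0$ everywhere.*

The converse in (b) fails for $K=3$ (Example 2). Hypothesis (H2) cannot be dropped: Kellerer's example [BLS, Example 1.1] has $K=2$, $m=0$, bounded $f$ and $I<J$.

## 3. Transport duality for $K$ marginals

**Theorem 2.** *Assume (H2). Let $h:\Omega\to[0,\infty)$ be measurable, with $P_h:=\inf_{\pi\in\Pi}\int h\,d\pi<\infty$. For every $\varepsilon>0$ there is a bounded potential $u$ with $\oplus u\le h$ q.s. and $\langle u\rangle>P_h-\varepsilon$.*

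For example, let $h:X\to[0,\infty]$ be a Borel cost on a product of Polish spaces that is finite $\mu$-a.e. and admits a coupling of finite cost. Take $\Omega=\{h<\infty\}$. Theorem 2 and Theorem 1(e) then give the duality of [BS] for $K$ marginals.

We first show that approximate marginals can be corrected at almost no cost.

**Lemma 3 (trimming).** *Let $\sigma$ have marginals $a_k\mu_k$, and let $0\le b_k\in L^1(\mu_k)$. There is a measure $\tilde\sigma\le\sigma$ with $\tilde\sigma_k\le b_k\mu_k$ for all $k$ and*
$$\sigma(\Omega)-\tilde\sigma(\Omega)\le\sum_k\|a_k-b_k\|_1.$$

*Proof.* Let $t_k=\min(1,b_k/a_k)$, with $t_k=1$ where $a_k=0$. Give $\tilde\sigma$ the density $\prod_kt_k\circ\xi_k$ with respect to $\sigma$. Then $\tilde\sigma_k\le t_ka_k\mu_k\le b_k\mu_k$. The mass estimate follows from $1-\prod_kt_k\le\sum_k(1-t_k)$ and $(1-t_k)a_k=(a_k-b_k)^+$. ∎

Fix $\rho\in\Pi$ with $B:=\int h\,d\rho<\infty$. Put $H=h\circ\kappa$ on $X'$ and $H=\infty$ on $X\setminus X'$. Write $\mu_{-k}=\bigotimes_{j\ne k}\mu_j$. For $M=1,2,\dots$ define
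$$A_k^M=\Big\{x_k:\ \mu_{-k}\{x_{-k}:H(x_k,x_{-k})>M\}\le\tfrac1{2K}\Big\}.$$
For $K=1$ this means $\{H\le M\}$. These sets are measurable and increase with $M$. Since $H<\infty$ $\mu$-a.e., Fubini's theorem gives $\mu_k(A_k^M)\to1$.

**Lemma 4 (repair).** *For each $k$, let $r_k$ be a finite measure concentrated on $A_k^M$. Suppose all $r_k$ have the same mass $\tau$. Then there is a finite measure $\gamma$ on $\Omega$ with*
$$\gamma_k=r_k+2(K-1)\tau\mu_k\quad\text{for all }k,\qquad\int h\,d\gamma\le\tau\big(KM+2(K-1)B\big).$$

*Proof.* The case $\tau=0$ is trivial, so by scaling assume $\tau=1$. Under a probability $\mathbb P$, take independent random elements $U^0\sim\bigotimes_kr_k$ and $W^1,\dots,W^{K-1}\sim\rho$. Put $U^i=\xi(W^i)$ for $i\ge1$. Exchange coordinates cyclically by defining $Z^1,\dots,Z^K\in X$ through
$$Z^j_k=U_k^{(k-j)\bmod K}.\tag{3}$$
For each $k$, the list $(Z_k^1,\dots,Z_k^K)$ is a permutation of $(U_k^0,\dots,U_k^{K-1})$.

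The $j$-th coordinate of $Z^j$ is $U_j^0$. Its other coordinates come from distinct $W^i$, so they have joint law $\mu_{-j}$ and are independent of $U^0$. Let
$$E=\{H(Z^j)\le M\text{ for all }j\}.$$
The definition of $A_j^M$ and a union bound give $\mathbb P(E\mid U^0)\ge1/2$ a.s. Define a probability $\mathbb Q$ by
$$d\mathbb Q=\frac{1_E}{\mathbb P(E\mid U^0)}\,d\mathbb P .$$
Then $\mathbb Q(E)=1$ and $\mathbb Q\le2\mathbb P$, and $U^0$ has the same law under $\mathbb Q$ as under $\mathbb P$. In particular,
$$\gamma=\sum_{j=1}^K\mathrm{Law}_{\mathbb Q}\big(\kappa(Z^j)\big)+\sum_{i=1}^{K-1}\big(2\rho-\mathrm{Law}_{\mathbb Q}(W^i)\big)$$
is a nonnegative measure, and $\int h\,d\gamma\le KM+2(K-1)B$.

On $E$ we have $Z^j\in X'$, so $\xi(\kappa(Z^j))=Z^j$. The permutation property now gives
$$\gamma_k=\sum_{i=0}^{K-1}\mathrm{Law}_{\mathbb Q}(U_k^i)+2(K-1)\mu_k-\sum_{i=1}^{K-1}\mathrm{Law}_{\mathbb Q}(U_k^i)=r_k+2(K-1)\mu_k.\qquad∎$$

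The cost of a repair grows with $M$. We therefore split a measure into countably many pieces and repair each one separately.

**Proposition 5.** *Let $\sigma^n$ be finite measures on $\Omega$ whose marginals have densities converging to $1$ in $L^1(\mu_k)$. Then $P_h\le\ell:=\limsup_n\int h\,d\sigma^n$.*

*Proof.* We may assume that the costs $\int h\,d\sigma^n$ are bounded. By Lemma 3 with $b_k=1$, we may also assume
$$\sigma_k^n\le\mu_k,\qquad\sigma^n(\Omega)\to1,\qquad\limsup_n\int h\,d\sigma^n\le\ell.\tag{4}$$

Let $\Omega_M=\xi^{-1}(\prod_kA_k^M)$ and $\Omega_0=\varnothing$. Let $\sigma^{n,M}$ be the restriction of $\sigma^n$ to $\Omega_M\setminus\Omega_{M-1}$. Denote its marginal densities by $a_k^{n,M}$ and its cost by $\ell^{n,M}$.

We have $\sum_Ma_k^{n,M}\le1$, and $\sum_M\ell^{n,M}$ is bounded in $n$. So these data form a bounded sequence in the Hilbert space $\bigoplus_M\big(\mathbb R\oplus\bigoplus_kL^2(\mu_k)\big)$. By weak compactness and Mazur's lemma, we may replace $\sigma^n$ by a finite convex combination of $\sigma^n,\sigma^{n+1},\dots$ so that, for all $k$ and $M$,
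$$a_k^{n,M}\to a_k^M\ \text{ in }L^2(\mu_k),\qquad\ell^{n,M}\to\ell^M .$$
This preserves (4).

In the limit, $\sum_M\ell^M\le\ell$ and $\sum_Ma_k^M\le1$. Each $a_k^M$ vanishes a.e. outside $A_k^M$, and its integral does not depend on $k$. Moreover,
$$\sum_{M\le N}\int a_k^M\,d\mu_k=\lim_n\sigma^n(\Omega_N)\ge1-\sum_j\mu_j(X_j\setminus A_j^N).$$
Letting $N\to\infty$ gives $\sum_Ma_k^M=1$ a.e.

Fix $\varepsilon>0$ and $M$. Apply Lemma 3 to $\sigma^{n,M}$ with $b_k=a_k^M$, obtaining $\tilde\sigma^{n,M}$. The residuals
$$r_k=a_k^M\mu_k-\tilde\sigma_k^{n,M}$$
are nonnegative and concentrated on $A_k^M$. They have a common mass, which tends to $0$ as $n\to\infty$. Choose $n$ large, depending on $M$, and add to $\tilde\sigma^{n,M}$ the measure from Lemma 4. We obtain $\theta^M$ with
$$\theta_k^M=(a_k^M+t_M)\mu_k,\qquad0\le t_M\le2^{-M},\qquad\int h\,d\theta^M\le\ell^M+\varepsilon2^{-M},$$
where the number $t_M$ does not depend on $k$.

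The measure $(1+\sum_Mt_M)^{-1}\sum_M\theta^M$ belongs to $\Pi$ and costs at most $\ell+\varepsilon$. ∎

*Proof of Theorem 2.* In $\prod_kL^1(\mu_k)\times\mathbb R$, consider the convex cone
$$\mathcal C=\Big\{(a,t):\text{ some finite measure }\sigma\text{ has marginals }a_k\mu_k\text{ and }\int h\,d\sigma\le t\Big\}.$$
By Proposition 5, $(\mathbf 1,P_h-\varepsilon)\notin\overline{\mathcal C}$. The Hahn–Banach theorem gives a bounded potential $u$ and $\beta\in\mathbb R$ with
$$\sum_k\int u_ka_k\,d\mu_k\le\beta t\quad\text{on }\mathcal C,\qquad\langle u\rangle>\beta(P_h-\varepsilon).$$
Since $(\mathbf 1,P_h+1)\in\mathcal C$, we get $\beta>0$, and we normalise $\beta=1$.

Let $\sigma$ be a finite measure with $\sigma_k\ll\mu_k$ for all $k$. Its restriction to $\{\oplus u>h\}$ has finite cost, since $u$ is bounded. The first inequality, applied to this restriction, gives $\int(\oplus u-h)^+d\sigma\le0$. So $\{\oplus u>h\}$ is polar. ∎

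**Corollary 6.** *Assume (H2). Let $g:\Omega\to\mathbb R$ be measurable, with $g\le\oplus a$ q.s. for an integrable potential $a$. Suppose $g^-\in L^1(\pi)$ for some $\pi\in\Pi$. For each $\varepsilon>0$ there is an integrable potential $\psi$, bounded if $a$ is bounded, such that*
$$\oplus\psi\ge g\ \text{ q.s.},\qquad\langle\psi\rangle\le\varepsilon+\sup\Big\{\int g\,d\pi:\ \pi\in\Pi,\ g\in L^1(\pi)\Big\}.$$

*Proof.* Apply Theorem 2 to $h=(\oplus a-g)^+$, and take $\psi=a-u$. ∎

## 4. Proof of Theorem 1

**Lemma 7.** *Let $(\lambda,\varphi)\in\mathcal D$ and let $\pi$ be a plan. Then*
$$-\infty<\int\oplus\varphi\,d\pi\le p(\varphi).$$
*If $\varphi$ is integrable, the integral and the price both equal $\langle\varphi\rangle$. If $K\le2$, both equal $\lim_n\langle[\varphi]_n\rangle$.*

*Proof.* We have $\oplus\varphi\ge f-\lambda\cdot c\ge-Cw$ q.s. for some $C$. This gives the first inequality. The second is Fatou's lemma.

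If $\varphi$ is integrable, let $\psi_k^n$ be $\varphi_k$ truncated to $[-n,Kn]$. At a point where some $\varphi_k\ge Kn$, we have $\oplus\psi^n\ge0$. At all other points, $\oplus\psi^n\ge\oplus\varphi$. So this sequence is allowed in the definition of $p$, and dominated convergence gives $p(\varphi)\le\langle\varphi\rangle=\int\oplus\varphi\,d\pi$.

Now let $K\le2$. The map $[\cdot]_n$ is odd, nondecreasing and 1-Lipschitz. Hence $\oplus[\varphi]_n$ lies between $0$ and $\oplus\varphi$, and it converges to $\oplus\varphi$. This sequence is therefore allowed too, and
$$\langle[\varphi]_n\rangle=\int\oplus[\varphi]_n\,d\pi\to\int\oplus\varphi\,d\pi .$$
Here we use dominated convergence for the negative parts and Fatou's lemma for the positive parts. ∎

**Weak duality.** For feasible $\pi$ and $(\lambda,\varphi)\in\mathcal D$,
$$\int f\,d\pi+\int s\,d\pi+\lambda\cdot\Big(\delta-\int c\,d\pi\Big)=\lambda\cdot\delta+\int\oplus\varphi\,d\pi\le\lambda\cdot\delta+p(\varphi).\tag{5}$$
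The second and third terms on the left are nonnegative. So every dual value is at least $I$, and $J\ge I$. Clearly also $L\ge I$. This proves (a) and the two formulas in (d) when $I=\infty$. In proving those statements we now assume $I<\infty$.

**Multipliers.** The function
$$v(b)=\sup\Big\{\int f\,d\pi:\ \pi\text{ a plan},\ \int c\,d\pi\le b\Big\}$$
is concave and nondecreasing on $\mathbb R^m$. It is finite at $\delta$, and by (H1) it exceeds $-\infty$ near $\delta$. It therefore has a supergradient $\lambda^*\ge0$ at $\delta$. Every plan then satisfies
$$\int f\,d\pi\le I+\lambda^*\cdot\Big(\int c\,d\pi-\delta\Big).$$
Thus $L(\lambda^*)=I$, which is the first formula in (d).

**Proof of (a).** Put $g=f-\lambda^*\cdot c$ and $g_n=(g\wedge n)-w/n$. Then $g_n\uparrow g$, and
$$-Cw\le g_n\le n-w/n$$
for a constant $C>0$ independent of $n$. If $\pi\in\Pi$ and $g_n\in L^1(\pi)$, the upper bound shows that $\pi$ is a plan, so $\int g_n\,d\pi\le V(\lambda^*)$. Corollary 6 gives bounded potentials $\psi^n$ with $\oplus\psi^n\ge g_n$ q.s. and $\langle\psi^n\rangle\le V(\lambda^*)+1/n$. Hence
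$$\oplus\psi^n\ge-Cw\ \text{ q.s.},\qquad\liminf_n\oplus\psi^n\ge g\ \text{ q.s.},\qquad\limsup_n\langle\psi^n\rangle\le V(\lambda^*).\tag{6}$$
These properties are preserved by passing to subsequences and to Cesàro means.

*Step 1: convergence of the sums.* The functions $\zeta_n=\oplus\psi^n+Cw$ are q.s. nonnegative and bounded in $L^1(\pi^\circ)$. On $X$, put $\Psi_n(x)=\sum_k\psi_k^n(x_k)$ and $G=Cw\circ\kappa$. The image of $\mu$ under $\kappa$ belongs to $\Pi$, so $\Psi_n\ge-G$ $\mu$-a.e.

Take independent $W^0,\dots,W^{K-1}\sim\pi^\circ$, put $U^i=\xi(W^i)$, and define $Z^j$ by (3). Each $Z^j$ has law $\mu$, and
$$\sum_j\Psi_n(Z^j)=\sum_i\oplus\psi^n(W^i)\le\sum_i\zeta_n(W^i).$$
With $R=\sum_jG(Z^j)<\infty$, it follows that
$$|\Psi_n(Z^1)|\le R+\sum_i\zeta_n(W^i)\quad\text{a.s.}$$
So $\Psi_n(Z^1)/(1+R)$ is bounded in $L^1$.

Komlós' theorem [Ko] states that an $L^1$-bounded sequence has a subsequence whose Cesàro means converge a.s. to a finite limit. Since $Z^1$ has law $\mu$, we may therefore assume that (6) holds and that $\Psi_n$ converges $\mu$-a.e. to a finite limit.

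*Step 2: convergence of the summands.* By Fubini's theorem there is a point $x^\circ$ such that $\Psi_n(x^\circ)$ converges and, for each $k$, $\Psi_n(x_k,x^\circ_{-k})$ converges for $\mu_k$-a.e. $x_k$. Replace $\psi_k^n$ by
$$\psi_k^n-\psi_k^n(x_k^\circ)+\Psi_n(x^\circ)/K .$$
This changes neither $\oplus\psi^n$ nor $\langle\psi^n\rangle$. The new $\psi_k^n$ converges $\mu_k$-a.e. to a real measurable function $\varphi_k$.

By (6), $(\lambda^*,\varphi)\in\mathcal D$ and $p(\varphi)\le V(\lambda^*)$. So $\lambda^*\cdot\delta+p(\varphi)\le I$, which proves (a).

**Proof of (b).** If both are optimal, the two nonnegative terms in (5) must vanish, which is (2). Conversely, if $K\le2$ or $\varphi$ is integrable, Lemma 7 makes (5) an equality. Then (2) says that the primal and dual objectives agree, so both are optimal.

**Proof of (c).** Let $\pi$ be a plan under which $\xi$ has law $\mu$. A minimiser has $p(\varphi)<\infty$, so $\oplus\varphi\in L^1(\pi)$ by Lemma 7. Thus $\sum_k\varphi_k(x_k)\in L^1(\mu)$. By Fubini's theorem, each $\varphi_k$ is integrable.

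**Proof of (d).** If $(\lambda,a)\in\mathcal D$ with $a$ integrable, then $\langle a\rangle\ge V(\lambda)$. So $J\ge\inf_\Lambda L$.

For such a pair and $\varepsilon>0$, put
$$g=f-(\lambda+\varepsilon\mathbf 1)\cdot c,\qquad\text{so that}\qquad g\le\oplus a-\varepsilon|c|\ \text{ q.s.}$$
If $\pi\in\Pi$ and $g\in L^1(\pi)$, then $|c|$ and $f$ are $\pi$-integrable, so $\pi$ is a plan. Also $g^-\in L^1(\pi^\circ)$. Corollary 6 therefore gives $J\le L(\lambda+\varepsilon\mathbf 1)$.

The set $\Lambda$ is stable under increasing coordinates. So if $\lambda\in\overline\Lambda$, then $\lambda+\varepsilon\mathbf 1\in\Lambda$, and
$$J\le L(\lambda+2\varepsilon\mathbf 1)\le L(\lambda)+2\varepsilon\sum_j\delta_j .$$
Hence $J=\inf_{\overline\Lambda}L$. The function $L$ is lower semicontinuous, being a supremum of affine functions. It is coercive by (H1), because
$$L(\lambda)\ge\int f\,d\pi^\circ+\lambda\cdot\Big(\delta-\int c\,d\pi^\circ\Big).$$
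So the infimum is attained when $\Lambda\ne\varnothing$.

If $f$ is bounded above, then $\Lambda=[0,\infty)^m$ and $I=J$. For general $f$, whether or not $I$ is finite, $J(f\wedge n)$ is thus the primal value for $f\wedge n$. These values increase to $I$ by monotone convergence.

**Proof of (e).** We use two published facts.

* *Jankov–von Neumann* [Kec, Theorem 18.1]. A Borel map between standard Borel spaces has a universally measurable right inverse on its range, which is analytic.
* *Kellerer* [Ke, Theorem 2.14 and Proposition 3.5]. If an analytic set $A\subset X$ is null for every coupling of $\mu_1,\dots,\mu_K$, then $A\subset\bigcup_k\{x:x_k\in N_k\}$ for some $\mu_k$-null Borel sets $N_k$.

If $\mu(\xi(\Omega))=1$, a Borel $\mu$-version of a right inverse of $\xi$ gives (H2). The converse is clear.

The set $N=\{s<0\}$ is Borel and polar. Suppose a coupling $\gamma$ on $X$ charged $A=\xi(N)$. Push $\gamma|_A$ forward by a right inverse of $\xi|_N$. This gives a measure $\sigma$ with $\sigma_k\le\mu_k$ and $\sigma(N)>0$, a contradiction. So Kellerer's theorem applies to $A$, and we set $\varphi_k=+\infty$ on $N_k$. ∎

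## 5. Intersections of transport balls

Let $Y$ be a measurable space, and let $f:Y\to\mathbb R$ and $c_k:X_k\times Y\to[0,\infty]$ be measurable. Consider
$$\sup\Big\{\int f\,d\nu:\ T_{c_k}(\mu_k,\nu)\le\delta_k\text{ for }k=1,\dots,K\Big\}.\tag{7}$$
As in [BM], only measures $\nu$ with $f^-\in L^1(\nu)$ are admitted. Assume that one such measure $\nu^\circ$ satisfies all constraints strictly. If $K\ge2$, assume also that the $X_k$ are standard Borel; this is used only to glue couplings. Take
$$\Omega=\{(x,y)\in X\times Y:\ c_k(x_k,y)<\infty\text{ for all }k\},\qquad\xi(x,y)=x,\qquad m=K.$$

**Then (H1) holds, and (7) equals $I$.** Given couplings of each $\mu_k$ with $\nu$, make the $x_k$ conditionally independent given $y$. Applied to $\nu^\circ$, this gives $\pi^\circ$. For admissible $\nu$ and $\eta>0$, it gives a plan $\pi^\eta$ with $y$-marginal $\nu$ and costs at most $\delta_k+\eta$. For fixed $t\in(0,1)$, the plan $(1-t)\pi^\eta+t\pi^\circ$ is feasible when $\eta$ is small. Letting $t\to0$ gives $\int f\,d\nu\le I$. Conversely, the $y$-marginal of a feasible plan is admissible in (7).

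The remaining hypotheses are easy to check.

* If the costs are finite, (H2) holds with $\kappa(x)=(x,y_0)$ for any fixed $y_0$.
* In the non-overlapping marginal problem of [FPX], we have $Y=X$ and $c_k(x_k,x)=0$. Then (H2) holds with $\kappa(x)=(x,x)$, even for costs that take the value $\infty$.
* If $\int c_k(\cdot,y_0)\,d\mu_k<\infty$ for some $y_0$ and all $k$, Theorem 1(c) applies. On Polish spaces this moment case can also be derived from [Ke].

**One ball.** Let $K=1$ and $X_1=Y$, with $c(x,x)=0$, $f^-\in L^1(\mu)$ and $\delta>0$. The diagonal gives (H1) and (H2). Theorem 1 yields (1) with a quasi-sure constraint on any measurable space, with attainment and complementary slackness whenever the value is finite.

On a Polish space, (e) gives a minimiser with
$$\varphi(x)\ge\varphi_\lambda(x):=\sup_{y:\,c(x,y)<\infty}\{f(y)-\lambda c(x,y)\}\quad\text{for all }x.$$
The function $\varphi_\lambda$ is universally measurable, since its strict superlevel sets are analytic. Weak duality then forces $\varphi=\varphi_\lambda$ a.e. This recovers [BM, Theorem 1] and the Polish case of [ZYG].

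**Corollary 8.** *Let $X_k=Y=S$ be a Polish space with metric $d$, and let $c_k=d^{q_k}$ with $0<q_k<\infty$. For any centres $\mu_k$ and any Borel $f$, strict feasibility implies that (7) equals*
$$\inf\Big\{\sum_k\Big(\lambda_k\delta_k+\int\varphi_k\,d\mu_k\Big):\ \sum_k\big(\varphi_k(x_k)+\lambda_kd(x_k,y)^{q_k}\big)\ge f(y)\ \text{ for all }x,y\Big\}.$$
*Here $\lambda_k\ge0$, and the $\varphi_k:S\to(-\infty,\infty]$ are integrable. No moments of the $\mu_k$ are assumed.*

*Proof.* By (e), the infimum is $J$. We may assume $I<\infty$. Take a minimiser $(\lambda,\varphi)$ from (a), modified as in (e). Lemma 7 gives $V(\lambda)\le p(\varphi)$, so $\lambda$ minimises $L$. It also gives $\oplus\varphi\in L^1(\pi^\circ)$. By (d), it suffices to show that $\lambda+\varepsilon\mathbf 1\in\Lambda$ for every $\varepsilon>0$.

Let $q=\max_kq_k$, $F=\{k:q_k=q\}$ and $\ell=\sum_{k\in F}(\lambda_k+\varepsilon)$. Choose $\eta>0$ with $\eta\sum_j\lambda_j\le\varepsilon$. By the triangle inequality there is a constant $C$ such that, for $k\in F$ and all $j$,
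$$d(x_j,y)^{q_j}\le(1_{j\in F}+\eta)\,d(x_k,y)^q+C\big(1+d(x_j,x_k)^{q_j}\big).$$
Inserting this in the dual constraint gives, for $k\in F$ and all $x$,
$$a_k(x_k):=\sup_y\{f(y)-\ell\,d(x_k,y)^q\}\le\sum_j\varphi_j(x_j)+C\sum_j\lambda_j\big(1+d(x_j,x_k)^{q_j}\big).$$
The function $a_k$ is lower semicontinuous. The right side is $\pi^\circ$-integrable, because $d(x_j,x_k)^{q_j}\le2^{q_j}(1+c_j+c_k)$ on $\Omega$. So $a_k^+\in L^1(\mu_k)$.

Now average the inequalities $f(y)\le a_k^+(x_k)+\ell\,d(x_k,y)^q$ over $k\in F$, with weights $(\lambda_k+\varepsilon)/\ell$. This shows that $\lambda+\varepsilon\mathbf 1\in\Lambda$. ∎

## 6. Sharpness

**Example 1: integrable potentials fail for two balls.** Let $0<\theta<1$, and let $Z\ge0$ have infinite mean. On $\mathbb R^2$, let $\mu_1=\mu_2$ be the law of $(Z,Z)$, and let $f(y)=y_1-y_2$. Let $c_1$ and $c_2$ be the distances of the norms $|v_1|+\theta|v_2|$ and $\theta|v_1|+|v_2|$. Take both radii equal to $1$.

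Each ball satisfies all hypotheses of [BM]. Also $|f|\le c_1/\theta$ q.s., so $f$ is integrable throughout the ambiguity set. Nevertheless,
$$I=\frac2{1+\theta}<\frac1\theta=J .$$

*Value of $I$.* The law of $(Z+t,Z-t)$ with $t=1/(1+\theta)$ gives $I\ge2/(1+\theta)$. Write $x_1=(z,z)$ and $x_2=(z',z')$, and regard potentials as functions of $z$ and $z'$. Then
$$\begin{aligned}(1+\theta)f(y)-(1-\theta)(z-z')&=(y_1-z)-\theta(y_2-z)+\theta(y_1-z')-(y_2-z')\\&\le c_1+c_2 .\end{aligned}$$
So $\lambda_1=\lambda_2=1/(1+\theta)$ and $\varphi_1(z)=-\varphi_2(z)=\frac{1-\theta}{1+\theta}z$ define an element of $\mathcal D$. Its price is $0$ by Lemma 7, so $I=2/(1+\theta)$.

*Value of $J$.* Let $(\lambda,\varphi)\in\mathcal D$ have an integrable potential, modified as in (e). The choice $y=(z,z')$ gives
$$\varphi_1(z)+\varphi_2(z')\ge z-z'-\theta(\lambda_1+\lambda_2)|z-z'| .$$
Fix $z'$ with $\varphi_2(z')<\infty$. Since $\varphi_1$ is integrable and $Z$ is not, we must have $\theta(\lambda_1+\lambda_2)\ge1$. Taking $z=z'$ gives $\langle\varphi\rangle\ge0$. Hence $J\ge1/\theta$, with equality for $\lambda=(1/\theta,0)$ and $\varphi=0$.

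**Example 2: complementary slackness is not sufficient for $K=3$.** This uses a phenomenon found by Simons [Si]; see also [PRWW]. Let $\mathbb P(Z=2^n)=2^{-n}$ for $n\ge1$. Let $\mu_1=\mu_2$ be the law of $Z$, and let $\mu_3$ be the law of $-2Z$. Take
$$Y=\mathbb R^3,\qquad f(y)=y_1+y_2+y_3,\qquad c_k=|x_k-y_k|,\qquad\delta_k=1 .$$

The law of $(Z,Z,-2Z)$ is a coupling with coordinate sum $0$. The equal mixture of the laws of $(2Z,2,-2Z)$ and $(2,2Z,-2Z)$ is a coupling with coordinate sum $2$. Setting $y_k=x_k+1$ gives feasible plans with values $3$ and $5$.

The pair $\lambda=\mathbf 1$, $\varphi_k(x_k)=x_k$ lies in $\mathcal D$. Since $x_1,x_2\ge0\ge x_3$ q.s., we have $\oplus[\varphi]_{2^n}\ge\min(\oplus\varphi,0)$ q.s. From $\mathbb E[Z\wedge2^n]=n+1$ we get $\langle[\varphi]_{2^n}\rangle=2$. So $p(\varphi)\le2$, which shows that $I=5$ and that $(\lambda,\varphi)$ is optimal. The plan of value $3$ satisfies (2) but is not optimal.

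**Example 3: quasi-sure constraints are needed on general spaces, even for one ball.** Grzegorek [Gr] proved in ZFC that there are sets $E,F\subset[0,1]$ of equal cardinality such that $E$ has positive outer Lebesgue measure, while $F$ carries no nonzero finite Borel measure vanishing on points.

Let $\Gamma$ be the graph of a bijection $u:E\to F$, and let $S=(E\times\{2\})\cup\Gamma\subset\mathbb R^2$. Let $\mu$ be normalised outer Lebesgue measure on the Borel sets of $E\times\{2\}$. Take $f=1_\Gamma$ and $\delta=1$. Let $c=0$ on the diagonal, $c((t,2),(t,u(t)))=1$ for $t\in E$, and $c=2$ otherwise.

Then $S$ is a separable metric space, $f$ is continuous, and $c$ is lower semicontinuous. All hypotheses of [BM] hold except that $S$ is not Polish.

The set $\{c=1\}$ is polar. Otherwise, restrict a measure $\sigma$ with $\sigma_1\ll\mu$ to this set and project onto the last coordinate. This gives a nonzero finite measure on $F$, which vanishes on points because $u$ is injective.

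Moving mass to $\Gamma$ therefore costs $2$ per unit, so $I=1/2$. Our dual attains this value at $\lambda=1/2$, $\varphi=0$. The pointwise dual of [BM] and [ZYG] has value $\inf_{\lambda\ge0}\{\lambda+(1-\lambda)^+\}=1$.
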